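\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{{\rm Sp}}

\title{Dynamical degrees and return times of orbits to subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective manifold over a
global field. We assume that its dynamical degrees are non-resonant. For a
birational map, this excludes finitely many multiplicative relations. We find
a dense Zariski open set $U$ in which the degrees of subvarieties grow
exponentially under iteration, in a uniform way. We deduce that an infinite
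orbit contained in $U$ meets any subvariety of dimension $m$ at most
$O((\log N)^m)$ times in $N$ steps. This is a quantitative step towards the
dynamical Mordell--Lang conjecture, in every dimension and characteristic.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary 37P55, Secondary 37P30, 37F80, 14C17.

\section{Introduction} \label{introduction}

Let $\K$ be the algebraic closure of a number field or of the function field
of a curve over a finite field. Let $X\subset\P^M$ be a projective manifold of
dimension $k$ over $\K$. Denote by $\deg$ the degree of subvarieties and by
$h$ the logarithmic Weil height on $\P^M(\K)$. Subvarieties are closed and
irreducible. Consider a dominant rational map $f:X\dashrightarrow X$ with
dynamical degrees $d_0(f),\ldots,d_k(f)$, see \cite{DS,Dang,Truong}. The
quotients
$$\mu_p:=d_p(f)/d_{p-1}(f),\qquad 1\leq p\leq k,$$
form a non-increasing sequence. We call them the {\it multipliers} of $f$.

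Dinh and Nguy\^en \cite{DN} computed the dynamical degrees of a complex map
preserving a fibration. In terms of multipliers, their formula says that the
multipliers of $f$ are those of the base together with those of the fibers.
So, if the fibers have dimension $e$, some product of $e$ multipliers equals
the topological degree on the fibers, which lies between $1$ and $d_k(f)$.

We say that $f$ is {\it non-resonant up to order} $m$ if
$$\mu_{p_1}\cdots\mu_{p_e}\notin[1,d_k(f)]
\quad\mbox{for all } 1\leq e\leq m \mbox{ and all } p_1,\ldots,p_e,$$
where the indices may be repeated. For a birational map, the condition is just
that these products are different from $1$. In all cases, it implies that the
consecutive dynamical degrees of $f$ are distinct.

By the above formula, such a map has no invariant fibration with fibers of
dimension between $1$ and $m$. One expects much more: orbits should almost
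never come back to a given subvariety of dimension $m$. Indeed, the dynamical
Mordell--Lang conjecture predicts that in characteristic $0$ a Zariski dense
orbit meets a proper subvariety only finitely many times. Our aim is to get a
bound on these returns from the dynamical degrees alone.

When the consecutive dynamical degrees of $f$ are distinct, we construct in
Section \ref{section_degree} a dense Zariski open set $U\subset X$, depending
only on $f$, on which $f$ is regular and quasi-finite. Let $U_n$ be the open
set of points $x$ such that $x,f(x),\ldots,f^{n-1}(x)$ belong to $U$, with
$U_0:=X$. The main theorem is the following.

\begin{theorem} \label{th_main}
Let $m\geq1$ and assume that $f$ is non-resonant up to order $m$. Let
$V\subset X$ be an algebraic subset of dimension $m$. Then there are constants
$B,C>0$ such that
$$\#\big\{0\leq n\leq N:\ f^n(x)\in V \mbox{ and } h(f^n(x))\geq B\big\}
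\leq C(\log N)^m$$
for every $N\geq2$ and every $x\in U_N(\K)$.
\end{theorem}

No hypothesis is made on $V$ and no exceptional subset is removed from it. The
constants depend neither on $x$ nor on its field of definition. The condition
on the height cannot be omitted, since $V$ may contain a periodic point. It
disappears for a single infinite orbit.

\begin{corollary} \label{cor_orbit}
Let $f$ and $V$ be as in Theorem \ref{th_main}. If the orbit of $x\in X(\K)$
is infinite and contained in $U$, then
$$\#\{0\leq n\leq N:\ f^n(x)\in V\}\leq C(\log N)^m+O_x(1).$$
\end{corollary}

In dimension $3$, birational maps with distinct consecutive dynamical degrees
are automatically non-resonant.

\begin{corollary} \label{cor_threefold}
Let $f$ be a birational self-map of a projective threefold with
$d_1(f)\neq d_2(f)$. Then every infinite orbit contained in $U$ meets any
proper algebraic subset $O((\log N)^2)$ times in $N$ steps.
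\end{corollary}

The geometric ingredient is a uniform lower bound for the volume growth of
subvarieties. If a subvariety $W$ meets $U_n$, we denote by $f^n(W)$ the
Zariski closure of $f^n(W\cap U_n)$, with its reduced structure.

\begin{theorem} \label{th_growth}
Assume that $f$ is non-resonant up to order $m$. Then there is a constant
$C>0$ such that
$$n\leq C\big(1+\log\deg W+\log\deg f^n(W)\big)$$
for every $n\geq0$ and every subvariety $W$ meeting $U_n$ with
$1\leq\dim W\leq m$.
\end{theorem}

For resonant maps, such as polarized endomorphisms, there may be many periodic
subvarieties and Theorem \ref{th_growth} fails. Recall from \cite{DN} that a
complex projective manifold carrying a map with distinct consecutive dynamical
degrees has Kodaira dimension $0$ or $-\infty$. A quantitative statement in
the same spirit shows that only subvarieties which are not of general type
obstruct our method. Let $\Sp(V)$ be the union of the positive dimensional
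subvarieties of $V$ which are not of general type. We do not take its closure.

\begin{theorem} \label{th_resonant}
Assume that $\K=\overline\Q$ and that the consecutive dynamical degrees of $f$
are distinct. Let $V$ be an algebraic subset of dimension $m\geq1$. Then the
estimates of Theorem \ref{th_main} and Corollary \ref{cor_orbit} hold for the
returns to $V\setminus\Sp(V)$. If $f$ is a polarized endomorphism, one can
take $U=X$.
\end{theorem}

These results fall short of the dynamical Mordell--Lang conjecture. We bound
the number of returns but do not prove that it is finite. We also say nothing
about orbits which meet $X\setminus U$ infinitely often.

The conjecture is known for \'etale maps in characteristic $0$ by
Bell--Ghioca--Tucker \cite{BGT1}, and for polynomial maps of the plane over
$\overline\Q$ by Xie \cite{Xie1}. The $p$-adic method of \cite{BGT1} requires
the orbit to avoid the bad locus modulo a prime. This does not follow from the
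fact that the orbit is contained in $U$. For arbitrary maps, the returns of a
dense orbit are known to have density zero \cite{BGT2,Xie2}. Much stronger
sparsity was obtained for products of maps of $\P^1$ in \cite{BGKT}, and a
bound by a power of $\log N$ for semiabelian varieties over finite fields in
\cite{GOSS}. See also \cite{Yang} on sparse return sets. The closest work to
ours is that of Xie and Yang \cite[Corollary 1.3(ii)]{XY}. They prove
finiteness when $f$ is an endomorphism, the orbit is dense, $V$ is a curve and
no multiplier lies in $[1,d_k(f)]$. This is our hypothesis for $m=1$. Here,
the conclusion is weaker, but the map is rational, $V$ has any dimension and
the bound is uniform.

We rely on the recursive inequalities of Xie \cite{Xie3}. The height
inequality which we draw from them was used in \cite{MW,MS}. Playing the
growth of heights against close returns follows the spirit of Mumford's gap
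principle \cite{Mumford}.

\section{Nef classes} \label{section_nef}

Let $Z$ be a projective variety of dimension $e\geq1$. We use the following
standard facts, see \cite{Lazarsfeld}. An effective divisor has non-negative
intersection with a product of nef classes. The intersection number of $e$ nef
and big classes is positive, so it is at least $1$ when the classes are
integral. Finally, Siu's criterion says that if $a,b$ are nef and
$(a^e)>e\,(a^{e-1}\cdot b)$, then $a-b$ is big.

The next lemma is a known form of the reverse Khovanskii--Teissier inequality,
see \cite{LX}. Inequalities coming from the Hodge index theorem are also
applied to degree growth in \cite{Xie3,Hu}.

\begin{lemma} \label{lemma_hodge}
Assume that $e\geq2$. Let $a,b,c$ be nef and big classes and let $\Omega$ be a
product of $e-2$ nef and big classes. Then
$$(c^2\cdot\Omega)(a\cdot b\cdot\Omega)\leq
2\,(a\cdot c\cdot\Omega)(b\cdot c\cdot\Omega).$$
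\end{lemma}
\proof
Set $q(u,v):=(u\cdot v\cdot\Omega)$. We have $q(c,c)>0$, and by the Hodge
index theorem $q$ is negative semi-definite on the orthogonal of $c$. Write
$a=\alpha c+a'$ and $b=\beta c+b'$ with $a',b'$ orthogonal to $c$. Then
$\alpha,\beta>0$. Since $q(a,a)\geq0$, we have $-q(a',a')\leq\alpha^2q(c,c)$,
and similarly for $b'$. The Cauchy--Schwarz inequality gives
$q(a',b')\leq\alpha\beta\, q(c,c)$. Hence $q(a,b)\leq2\alpha\beta\, q(c,c)$,
which is the desired inequality.
\endproof

We now bound the volume of a class $c$ by a product of quantities which are
linear in $c$. The bound plays the role of Hadamard's inequality for
determinants.

\begin{proposition} \label{prop_hadamard}
For nef and big classes $a,b,c$ on $Z$, define
$$P_{a,b}(c):=(a^e)\prod_{i=0}^{e-1}
\frac{(c\cdot a^{e-1-i}\cdot b^i)}{(a^{e-i}\cdot b^i)}.$$
Then $P_{a,b}(a)=(a^e)$, $P_{a,b}(b)=(b^e)$ and
$(c^e)\leq 2^{e^2}P_{a,b}(c)$.
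\end{proposition}
\proof
The first identity is clear, and for the second one the product telescopes.
Define
$$H(i,j):=\log(c^i\cdot a^{e-i-j}\cdot b^j)\quad\mbox{and}\quad
\Delta(i,j):=H(i+1,j)-H(i,j),$$
for $i+j\leq e$ and $i+j\leq e-1$ respectively. For $i\geq1$ and
$i+j\leq e-1$, we apply Lemma \ref{lemma_hodge} to
$\Omega=c^{i-1}\cdot a^{e-i-j-1}\cdot b^j$ and get
$$H(i+1,j)+H(i-1,j+1)\leq H(i,j)+H(i,j+1)+\log2.$$
In other words, $\Delta(i,j)\leq\Delta(i-1,j+1)+\log2$. It follows that
$\Delta(i,0)\leq\Delta(0,i)+i\log2$. Therefore,
$$H(e,0)=H(0,0)+\sum_{i=0}^{e-1}\Delta(i,0)\leq
H(0,0)+\sum_{i=0}^{e-1}\Delta(0,i)+e^2\log2.$$
The right hand side is $\log P_{a,b}(c)+e^2\log 2$.
\endproof

\section{Degrees of subvarieties} \label{section_degree}

From now on, the consecutive dynamical degrees of $f$ are distinct, i.e. no
multiplier equals $1$. The letters $A$ and $C$ denote positive constants whose
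values may change from line to line. In this section they depend only on $f$
and $X\subset\P^M$.

Let $L$ be the hyperplane class. Write $L_n$ for the pull-back of $L$ by $f^n$
to a model on which this map is regular. By definition,
$d_p(f)=\lim (L_n^p\cdot L_0^{k-p})^{1/n}$. Set $\mu_{k+1}:=0$ and
$\chi_p:=\log\mu_p$ for $p\leq k$. We need the following result, valid in any
characteristic.

\begin{theorem}[Xie {\cite[Theorem 3.7]{Xie3}}] \label{th_xie}
For every $\epsilon>0$, every $r$ large enough and $1\leq p\leq k$, the class
\begin{equation} \label{eq_xie}
L_{2r}+\mu_p^r\mu_{p+1}^rL_0-e^{-\epsilon r}\mu_p^rL_r
\end{equation}
is big.
\end{theorem}

We first fix the constants. Consider the finitely many sums of at most $k$
numbers $\chi_p$, with repetitions allowed. Choose $\gamma>0$ such that each of
them either belongs to $[0,\log d_k(f)]$ or is at distance at least $\gamma$
from this interval. Choose $\epsilon>0$ such that $4k\epsilon\leq\gamma$, such
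that $2\epsilon<|\chi_p|$ for all $p$, and such that distinct values of
$\chi_p$ differ by more than $4\epsilon$.

By Siu's criterion, for $r$ large the classes
\begin{equation} \label{eq_siu}
e^{\epsilon r}\mu_1^rL_0-L_r\quad\mbox{and}\quad L_r-e^{-\epsilon r}\mu_k^rL_0
\end{equation}
are big. Since $\mu_1\cdots\mu_k=d_k(f)\geq1$, there is an index $s$ with
$\mu_s>1>\mu_{s+1}$. Divide (\ref{eq_xie}) for $p=s$ by
$e^{-\epsilon r}\mu_s^r$. The coefficients of $L_0$ and $L_{2r}$ then tend to
$0$ as $r\to\infty$. So, for $r$ large, the class
\begin{equation} \label{eq_convex}
L_0+L_{2r}-4L_r
\end{equation}
is big. Fix $r$ such that all these classes are big and $e^{\epsilon r}\geq2$.

The classes (\ref{eq_siu}) live on the normalized graph of $f^r$, and the other
ones on the normalized graph of $(f^r,f^{2r})$. Choose for each of them an
effective $\R$-divisor which is $\R$-linearly equivalent to it. We define $U$
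as a dense Zariski open set on which $f$ is regular and quasi-finite, and which
is disjoint from the first projections to $X$ of all these divisors.

On $U$, the map $f$ is given by finitely many tuples of forms of the same
degree, such that at each point of $U$ one of the tuples does not vanish. It
follows that
\begin{equation} \label{eq_step}
h(f(x))\leq A(h(x)+1)\quad\mbox{and}\quad \deg f(W)\leq A\deg W
\end{equation}
for $x\in U$ and for $W$ meeting $U$. The height associated with an effective
divisor is bounded below outside its support. So (\ref{eq_convex}) gives a
constant $B_0\geq0$ such that
\begin{equation} \label{eq_height}
h(x)+h(f^{2r}(x))\geq4h(f^r(x))-B_0\quad\mbox{for } x\in U_{2r}.
\end{equation}

Let $W$ be a subvariety of dimension $e\geq1$ meeting $U_{rJ}$, with $J\geq1$.
Take a projective birational model $\widehat W\to W$ on which the maps $f^{rt}$,
$0\leq t\leq J$, are regular. We still denote by $L_{rt}$ the pull-backs of $L$
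to $\widehat W$. They are nef and big because $f$ is quasi-finite on $U$. Let
$\Theta$ be a product of $e-1$ of these classes and set
$$v_t:=(L_{rt}\cdot\Theta)\geq1,\qquad 0\leq t\leq J.$$
For $t<J$, the generic point of $f^{rt}(W)$ belongs to $U$. So the effective
divisors chosen above pull back to effective divisors on $\widehat W$.
Intersecting them with $\Theta$, we get for $0\leq t\leq J-1$
\begin{equation} \label{eq_v1}
e^{-\epsilon r}\mu_k^rv_t\leq v_{t+1}\leq e^{\epsilon r}\mu_1^rv_t,
\end{equation}
and for $0\leq t\leq J-2$ and $1\leq p\leq k$
\begin{equation} \label{eq_v2}
v_{t+2}+\mu_p^r\mu_{p+1}^rv_t\geq e^{-\epsilon r}\mu_p^rv_{t+1}
\quad\mbox{and}\quad v_t+v_{t+2}\geq4v_{t+1}.
\end{equation}

The next lemma says that $\log v_t$ is close to a convex function whose slopes
are logarithms of multipliers.

\begin{lemma} \label{lemma_slope}
There is a non-decreasing sequence $\lambda_0,\ldots,\lambda_{J-1}$ with values
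in $\{\chi_1,\ldots,\chi_k\}$ such that for $0\leq t'\leq t''\leq J$
$$\Big|\log\frac{v_{t''}}{v_{t'}}-r\sum_{t'\leq t<t''}\lambda_t\Big|\leq
2\epsilon r(t''-t')+C.$$
\end{lemma}
\proof
Set $\rho_t:=r^{-1}\log(v_{t+1}/v_t)$. By (\ref{eq_v1}), we have
$\chi_k-\epsilon\leq\rho_t\leq\chi_1+\epsilon$. For $p<k$ and $t\leq J-2$, we
claim that
\begin{equation} \label{eq_jump}
\rho_t\geq\chi_{p+1}+2\epsilon\quad\Longrightarrow\quad
\rho_{t+1}\geq\chi_p-2\epsilon.
\end{equation}
Indeed, dividing the first inequality of (\ref{eq_v2}) by $v_{t+1}$ gives
$$e^{r\rho_{t+1}}\geq\mu_p^r\big(e^{-\epsilon r}-\mu_{p+1}^re^{-r\rho_t}\big)
\geq\mu_p^r(e^{-\epsilon r}-e^{-2\epsilon r})\geq\mu_p^re^{-2\epsilon r}.$$

Let $\lambda_t$ be the largest $\chi_p$ such that $\rho_t\geq\chi_p-2\epsilon$.
Distinct values of $\chi_p$ differ by more than $4\epsilon$, so
(\ref{eq_jump}) shows that $\lambda_{t+1}\geq\lambda_t$. If
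$\rho_t>\lambda_t+2\epsilon$, then $\lambda_t<\chi_1$, and (\ref{eq_jump}) shows
that $\lambda_{t+1}>\lambda_t$ unless $t=J-1$. Therefore,
$|\rho_t-\lambda_t|\leq2\epsilon$ except for at most $k$ indices. For these
indices, we still have $|\rho_t-\lambda_t|\leq\chi_1-\chi_k+2\epsilon$. It
remains to sum over $t$.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_growth}.}
Write $n=n_0+rJ$ with $0\leq n_0<r$. By (\ref{eq_step}), we can replace $W$
with $f^{n_0}(W)$ and assume that $n=rJ$ with $J\geq1$. Let $e:=\dim W$. On
$\widehat W$, consider the classes $a:=L_0$ and $b:=L_n$, and define
$$\Phi(t):=\log P_{a,b}(L_{rt}),\qquad 0\leq t\leq J.$$
Since $(L_{rt}^e)\geq1$, Proposition \ref{prop_hadamard} gives
$$\Phi(0)=\log\deg W,\qquad\Phi(J)=\log(L_n^e),\qquad\Phi(t)\geq-C.$$

The map $f^n:U_n\to X$ is quasi-finite between manifolds of the same dimension,
hence flat. So its fibers have length at most $d_k(f)^n$, and this number
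bounds the degree of $W\dashrightarrow f^n(W)$. Therefore,
\begin{equation} \label{eq_end}
\Phi(J)\leq n\log d_k(f)+\log\deg f^n(W).
\end{equation}

Up to an additive constant, $\Phi(t)$ is the sum of the $e$ functions
$\log v_t$ associated with $\Theta=a^{e-1-i}\cdot b^i$, $0\leq i\leq e-1$.
Apply Lemma \ref{lemma_slope} to each of them and add the sequences
$\lambda_t$. We obtain a non-decreasing sequence $\sigma_t$ such that
$$\Big|\Phi(t'')-\Phi(t')-r\sum_{t'\leq t<t''}\sigma_t\Big|\leq
\frac\gamma2\, r(t''-t')+C.$$
Each $\sigma_t$ is a sum of $e\leq m$ numbers $\chi_p$. By non-resonance, either
$\sigma_t\leq-\gamma$ or $\sigma_t\geq\log d_k(f)+\gamma$. As $\sigma_t$ is
non-decreasing, there is $0\leq t_0\leq J$ such that the first case occurs
exactly for $t<t_0$.

On the interval $[0,t_0]$, we get
$$-C\leq\Phi(t_0)\leq\log\deg W-\frac\gamma2\,rt_0+C,$$
and hence $rt_0\leq C(1+\log\deg W)$. On the interval $[t_0,J]$, we get
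$$\Phi(J)\geq\Big(\log d_k(f)+\frac\gamma2\Big)(n-rt_0)-C.$$
Together with (\ref{eq_end}), these estimates give
$$\frac\gamma2\,n\leq\log\deg f^n(W)+C(1+\log\deg W).$$
The theorem follows.
\hfill$\square$

\bigskip

In the resonant case, we use the following substitute.

\begin{proposition} \label{prop_general_type}
Assume that $\K=\overline\Q$. Then the inequality of Theorem \ref{th_growth}
holds for every positive dimensional subvariety $W$ meeting $U_n$ such that
$f^n(W)$ is of general type.
\end{proposition}
\proof
As above, we can assume that $n=rJ$ with $J\geq1$. Let $e:=\dim W$,
$\delta:=\deg W$ and $\delta':=\deg f^n(W)$.

Take $\Theta:=L_0^{e-1}$, so that $v_0=\delta$. By the second inequality of
(\ref{eq_v2}), if $v_{t+1}\geq v_t$ then $v_{t+2}\geq3v_{t+1}$, and
symmetrically in the other direction. Starting from an index $t_0$ where $v_t$
is minimal, we get $v_J\geq3^{J-t_0-1}$ and $v_0\geq3^{t_0-1}$. Thus
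$\delta v_J\geq3^{J-2}$. It is enough to bound $v_J$ by a polynomial in
$\delta$ and $\delta'$.

On a smooth model $Z$ of a subvariety of degree $\delta$ and dimension $e$, we
have $(K_Z\cdot L^{e-1})\leq\delta^2$. This follows from the adjunction formula
for a general linear section of dimension $1$, whose genus is at most
$(\delta-1)(\delta-2)/2$.

By Hacon--McKernan, Takayama and Tsuji \cite{HM,Takayama}, there is an integer
$\nu\geq1$, depending only on $e$, such that $|\nu K|$ defines a birational map
on every $e$-dimensional manifold of general type. Let $Z'$ be a smooth model
of $f^n(W)$ on which the moving part $H$ of $|\nu K_{Z'}|$ is free. Then
$(H^e)\geq1$ and $(H\cdot L^{e-1})\leq\nu\delta'^2$. The
Khovanskii--Teissier inequalities give $(H^{e-1}\cdot L)\leq(\nu\delta'^2)^e$.
Set $\tau:=e(\nu\delta'^2)^e+1$. By Siu's criterion, $\tau H-L$ is big, and
hence so is $\tau\nu K_{Z'}-L$.

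Choose $\widehat W$ smooth and such that $f^n$ induces a morphism
$g:\widehat W\to Z'$. It is generically finite, so $K_{\widehat W}-g^*K_{Z'}$ is
effective. We conclude that
$$v_J=(g^*L\cdot L_0^{e-1})\leq\tau\nu\,(K_{\widehat W}\cdot L_0^{e-1})
\leq\tau\nu\delta^2,$$
which is the required bound.
\endproof

\section{Proofs of the results} \label{section_proof}

We prove Theorems \ref{th_main} and \ref{th_resonant} together. Set
$V^\circ:=V$ in the first case and $V^\circ:=V\setminus\Sp(V)$ in the second
one. Constants may now depend on $V$. By Theorem \ref{th_growth} and
Proposition \ref{prop_general_type}, the following property holds in both
cases.

\medskip\noindent
(P) {\it If $W$ is a positive dimensional subvariety meeting $U_n$ such that
$f^n(W)$ is contained in $V$ and meets $V^\circ$, then}
$n\leq C(1+\log\deg W+\log\deg f^n(W))$.

\medskip
The idea is to consider all the points which have the same pattern of returns
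as the given one. Their locus has small degree when the pattern is short. By
(P), two short patterns which are far apart cannot define the same positive
dimensional component. So the dimension drops at each new scale. When it
reaches $0$, we use heights.

For a non-empty finite set $S\subset\N$, let $a(S):=\min S$ and
$\ell(S):=\max S-\min S$. Define
$$Y(S):=\big\{y\in U_{\ell(S)}:\ f^{n-a(S)}(y)\in V\mbox{ for all }n\in S\big\}.$$
This is a closed subset of $U_{\ell(S)}$. A point $y\in Y(S)$ is called
{\it good} if the points $f^{n-a(S)}(y)$, $n\in S$, all belong to $V^\circ$. Let
$e(S)$ be the largest dimension of an irreducible component of $Y(S)$ containing
a good point, with $e(S):=-1$ if there is no good point. Clearly, $e(S)\leq m$.

If $S'\subset S$, then $f^{a(S')-a(S)}$ defines a quasi-finite map from $Y(S)$
to $Y(S')$ which sends good points to good points. In particular,
$e(S)\leq e(S')$.

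\begin{lemma} \label{lemma_bezout}
There is a constant $A\geq2$ such that the closure of each irreducible
component of $Y(S)$ has degree at most $A^{\ell(S)+1}$, and each isolated point
of $Y(S)$ has height at most $A^{\ell(S)+1}$.
\end{lemma}
\proof
We use the B\'ezout inequalities in the following form. Let $Z$ be an
irreducible component of the common zero set in $\P^M$ of a family of forms of
degree at most $D$ and height at most $H$, with $D\geq1$. Then
$\deg Z\leq D^M$. If $Z$ is a point, then $h(Z)\leq c_MD^M(H+D)$. Indeed, $Z$ is
reached from $\P^M$ in at most $M$ steps, each of which consists in taking a
component of a proper intersection with one of the hypersurfaces. At each step
one applies the geometric and the arithmetic B\'ezout inequalities
\cite{BGS,Philippon}. Over a function field, the latter is the usual B\'ezout
inequality on a model over the base curve.

Let $\ell:=\ell(S)$ and $y\in Y(S)$. At each point $f^n(y)$, $n<\ell$, choose
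one of the tuples representing $f$ which does not vanish there. Composing them,
we get for $n\leq\ell$ a tuple $F_n$ which represents $f^n$ near $y$. By
induction, its degree and its height are at most $C^{n+1}$. Near $y$, the set
$Y(S)$ is defined by the equations of $X$ and by the forms $G\circ F_{n-a(S)}$,
where $n\in S$ and $G$ runs over a fixed system of equations of $V$. All these
forms have degree and height at most $C^{\ell+1}$. The lemma follows.
\endproof

\begin{lemma} \label{lemma_drop}
There is a constant $\kappa\geq2$ with the following property. Let $S_1,S_2$
be non-empty subsets of $S$ such that $e(S_1)\leq e$ and $e(S_2)\leq e$ for some
$e\geq1$. If
$$a(S_2)-a(S_1)\geq\kappa\big(1+\max\{\ell(S_1),\ell(S_2)\}\big),$$
then $e(S)\leq e-1$.
\end{lemma}
\proof
Otherwise, $Y(S)$ has a component $W$ of dimension $e$ containing a good point.
Let $W_i$ be the closure of the image of $W$ by $f^{a(S_i)-a(S)}$. It has
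dimension $e$ and lies in the closure of a component of $Y(S_i)$ containing a
good point. Since $e(S_i)\leq e$, it is equal to this closure. By Lemma
\ref{lemma_bezout}, $\deg W_i\leq A^{\ell(S_i)+1}$.

Let $n:=a(S_2)-a(S_1)$. Then $W_1$ meets $U_n$ and $f^n(W_1)=W_2$. Moreover,
$W_2$ is contained in $V$ and meets $V^\circ$. Property (P) gives
$n\leq C(1+\max\{\ell(S_1),\ell(S_2)\})$. This is a contradiction if
$\kappa>C$.
\endproof

By {\it consecutive blocks}, we mean non-empty finite sets
$S_1,\ldots,S_t\subset\N$ such that $\max S_j<\min S_{j+1}$ for every $j<t$.

\begin{lemma} \label{lemma_blocks}
Let $N\geq2$ and $\kappa\geq2$. Let $S_1,\ldots,S_t$ be consecutive blocks in
$[0,N]$. Assume that there is an integer $z\in[0,N]$ such that
$$|a(S_j)-z|<\kappa(1+\ell(S_j))\quad\mbox{for every } j.$$
Then $t\leq C_\kappa\log N$, where $C_\kappa$ depends only on $\kappa$.
\end{lemma}
\proof
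Write $a_j:=a(S_j)$. For $j<t$, we have
$$a_{j+1}-a_j\geq1+\ell(S_j)>|a_j-z|/\kappa.$$
If $a_j>z$, it follows that $a_{j+1}-z>(1+1/\kappa)(a_j-z)$. If $a_{j+1}<z$, it
follows that $z-a_{j+1}<(1-1/\kappa)(z-a_j)$. All these differences lie between
$1$ and $N$. So there are $O(\log N)$ indices on each side of $z$.
\endproof

The following geometric statement does not involve heights.

\begin{proposition} \label{prop_dimension}
For $1\leq s\leq m$, there is a constant $C_s$ such that $e(S)\leq m-s$ whenever
$N\geq2$, $S\subset[0,N]$ and $\#S\geq C_s(\log N)^{s-1}$.
\end{proposition}
\proof
If $\#S\geq\kappa+1$, Lemma \ref{lemma_drop} applies to $S_1=\{\min S\}$ and
$S_2=\{\max S\}$ with $e=m$. This is the case $s=1$.

Assume the assertion for some $s<m$ and consider a set $S$ with
$e(S)\geq m-s$. Cut $S$ into consecutive blocks $S_1,\ldots,S_t$ of cardinality
$q:=\lceil C_s(\log N)^{s-1}\rceil$ and a remainder of fewer than $q$ elements.
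We have $e(S_j)\leq m-s$ for every $j$. If $t\geq1$, let $S_i$ be a block with
$\ell(S_i)$ minimal. Lemma \ref{lemma_drop} with $e=m-s$ shows that
$$|a(S_j)-a(S_i)|<\kappa(1+\ell(S_j))\quad\mbox{for every } j.$$
By Lemma \ref{lemma_blocks}, $t\leq C\log N$. Hence
$\#S\leq(t+1)q\leq C(\log N)^s$. This proves the assertion for $s+1$.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_main} and of the uniform estimate in Theorem
\ref{th_resonant}.}
Let $x\in U_N(\K)$ and $B:=1+B_0/2$. For $0\leq n\leq N$, set
$$h_n:=h(f^n(x))\quad\mbox{and}\quad g_n:=h_n-B_0/2.$$
By (\ref{eq_height}), we have
\begin{equation} \label{eq_g}
g_{n-r}+g_{n+r}\geq4g_n\quad\mbox{for } r\leq n\leq N-r.
\end{equation}
Let $R$ be the set of $n\in[r,N-r]$ such that $f^n(x)\in V^\circ$ and
$h_n\geq B$. It is enough to bound $\#R$, since we have discarded at most $2r$
times.

For $n\in R$, we have $g_n\geq1$. By (\ref{eq_g}), either $g_{n+r}\geq2g_n$ or
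$g_{n-r}\geq2g_n$. Let $R^+$ and $R^-$ be the corresponding subsets of $R$. By
induction, (\ref{eq_g}) gives for $i\geq0$
$$h_{n+ir}\geq2^i\ \mbox{ if } n\in R^+\qquad\mbox{and}\qquad
h_{n-ir}\geq2^i\ \mbox{ if } n\in R^-,$$
as long as the indices stay in $[0,N]$.

Cut $R^+$ into consecutive blocks $S_1,\ldots,S_t$ of cardinality
$q:=\lceil C_m(\log N)^{m-1}\rceil$ and a remainder of fewer than $q$ elements.
Write $a_j:=a(S_j)$. The point $f^{a_j}(x)$ is a good point of $Y(S_j)$. By
Proposition \ref{prop_dimension}, it is isolated in $Y(S_j)$. So Lemma
\ref{lemma_bezout} gives $h_{a_j}\leq A^{\ell(S_j)+1}$. Since $a_j\leq N-r$, it
follows from (\ref{eq_step}), after increasing $A$, that
\begin{equation} \label{eq_small}
h_n\leq A^{\ell(S_j)+1}\quad\mbox{for } a_j\leq n<a_j+r.
\end{equation}

If $t\geq1$, let $z:=\min R^+$. Choose $i\geq0$ with $a_j\leq z+ir<a_j+r$. Then
$$2^i\leq h_{z+ir}\leq A^{\ell(S_j)+1}.$$
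Hence $|a_j-z|<\kappa'(1+\ell(S_j))$ for some constant $\kappa'\geq2$. Lemma
\ref{lemma_blocks} gives $t\leq C\log N$, and therefore
$\#R^+\leq C(\log N)^m$.

We cut $R^-$ in the same way, and (\ref{eq_small}) holds for its blocks. This
time, take $z:=\max R^-$ and choose $i\geq0$ with $a_j\leq z-ir<a_j+r$. Again
$2^i\leq A^{\ell(S_j)+1}$, so $|a_j-z|<\kappa'(1+\ell(S_j))$. We obtain
$\#R^-\leq C(\log N)^m$. None of the constants depends on $x$ or $N$.
\hfill$\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_orbit} and end of the proof of Theorem
\ref{th_resonant}.}
The points of the orbit of $x$ are distinct and defined over a fixed global
field. By Northcott's theorem, only finitely many of them have height less than
$B$. So the estimate for one orbit follows from the uniform estimate.

Assume now that $f$ is a polarized endomorphism. Choose the embedding of $X$ so
that $f^*L=qL$ with $q\geq2$. Then $f$ is finite and the class
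(\ref{eq_convex}) equals $(1+q^{2r}-4q^r)L$, which is ample for $r\geq2$. The
proof of Theorem \ref{th_resonant} uses $U$ only through the regularity and
quasi-finiteness of $f$, the estimates (\ref{eq_step}) and (\ref{eq_height}),
and the second inequality of (\ref{eq_v2}). All of these hold with $U=X$.
\hfill$\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_threefold}.}
We have $\mu_1\mu_2\mu_3=d_3(f)=1$ and $\mu_2=d_2(f)/d_1(f)\neq1$. Since the
multipliers are non-increasing, it follows that $\mu_1>1>\mu_3$. So no
multiplier equals $1$. A product of two multipliers is either the square of a
multiplier or the inverse of the third one, so it is not equal to $1$ either.
Hence $f$ is non-resonant up to order $2$. Any proper algebraic subset is
contained in an algebraic subset of dimension $2$, to which we apply Corollary
\ref{cor_orbit}.
\hfill$\square$

\end{document}
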